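\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim}{Claim}

\DeclareMathOperator\Inc{Inc}
\DeclareMathOperator\cover{cover}
\DeclareMathOperator\Up{U}
\DeclareMathOperator\D{D}
\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=2pt}

\begin{document}
\title{Minors of cover graphs, standard examples and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that posets whose cover graphs exclude a fixed minor have dimension bounded in terms of their largest standard example.
We prove this up to a polylogarithmic factor, for every excluded minor: an $n$-point poset with no standard example $S_d$ and no $K_t$ minor in its cover graph has dimension at most $(\log n)^{Cd}$, where $C$ depends only on $t$.
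For topological minors the dimension can be polynomial in $n$.
The proof is elementary and uses no structure theory of graph minors.
We also show that, when a minor is excluded, every sufficiently large standard example forces a large Kelly poset.
\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite.
The \emph{dimension} $\dim(P)$ of a poset $P$, defined by Dushnik and Miller~\cite{DM41}, is the smallest number of linear orders whose intersection is $P$.
The basic certificate of large dimension is the \emph{standard example} $S_d$.
It consists of points $a_1,\ldots,a_d,b_1,\ldots,b_d$ whose only strict comparabilities are $a_i<b_j$ for $i\neq j$, and it has dimension $d$.
A central question of the area asks when this certificate is the only reason for large dimension.

We prove two theorems on this question.
Both hold for every proper minor-closed class of cover graphs, and neither restricts the height.
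Logarithms denoted by $\log$ are binary.

\begin{theorem}\label{thm:main}
For every $t\geq3$ there is a constant $C$ with the following property.
Let $d\geq3$, and let $P$ be a poset on $n\geq4$ points whose cover graph has no $K_t$ minor.
If $P$ does not contain $S_d$ as a subposet, then
\[
\dim(P)\leq(\log n)^{Cd}.
\]
\end{theorem}

The study of dimension through cover graphs starts with Trotter and Moore~\cite{TM77}, who bounded the dimension by $3$ when the cover graph is a tree.
Kelly~\cite{Kel81} then placed arbitrarily large standard examples inside posets with planar diagrams.
His posets are tall, and this turned out to be necessary.
Dimension is bounded by a function of height when cover graphs are planar (Streib and Trotter~\cite{ST14}), exclude a topological minor (Walczak~\cite{Wal17}, and Micek and Wiechert~\cite{MW17} by an elementary argument), or come from a class with bounded expansion (Joret, Micek and Wiechert~\cite{JMW18}).

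Micek and Wiechert asked whether one can forbid a standard example instead of bounding the height~\cite[Problem~4]{MW17}.
For topological minors the answer is negative, as they later noticed themselves (see~\cite[Section~7]{HSTWW}).
For minors a positive answer is conjectured~\cite{PD1}, and two major cases are known.
Joret, Micek, Pilipczuk and Walczak~\cite{JMPW24} settled cover graphs of bounded treewidth, and Blake, Hodor, Micek, Seweryn and Trotter~\cite{PD1} settled planar cover graphs.
The first proof rests on a factorization theorem for semigroups and the second on a long analysis of plane drawings.
The general case is recorded as open in~\cite{PD2}.

Theorem~\ref{thm:main} does not settle the conjecture, which asks for a bound independent of $n$, and it does not imply these two cases.
It establishes the conjecture up to a polylogarithmic factor for all $t$ and $d$.
To our knowledge, no bound of the form $n^{o(1)}$ was available even for $t=5$ and $d=3$.
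Without an assumption on the cover graph, posets excluding $S_d$ have dimension $o(n)$ by a result of Bir\'o, Hamburger and P\'or~\cite{BHP15}.
Hodor, Micek and Trotter~\cite{HMT26} recently improved this to $O(n^{\gamma})$ with $\gamma=\gamma(d)<1$, and they constructed posets without $S_3$ whose dimension is polynomial in $n$.
A small modification of their construction shows that Theorem~\ref{thm:main} separates minors from topological minors.

\begin{proposition}\label{prop:subcubic}
There are arbitrarily large $n$-point posets that do not contain $S_3$, have cover graphs of maximum degree at most $3$, and have dimension $\Omega(n^{1/4}/\log n)$.
\end{proposition}

Our second theorem says that Kelly's construction is the only way to accommodate a large standard example when a minor is excluded.
For $k\geq3$, the \emph{Kelly poset} of order $k$ has points $a_i,b_i$ for $1\leq i\leq k$ and $u_i,v_i$ for $1\leq i<k$.
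Its order is generated by $u_1<\cdots<u_{k-1}$, $v_{k-1}<\cdots<v_1$, and the relations $a_i<u_i<b_{i+1}$ and $a_{i+1}<v_i<b_i$ for $1\leq i<k$.

\begin{theorem}\label{thm:kelly}
For all $t,k\geq3$ there is an integer $d$ such that every poset that contains $S_d$ and whose cover graph has no $K_t$ minor contains the Kelly poset of order $k$ as a subposet.
\end{theorem}

Hence a poset with no $K_t$ minor in its cover graph either contains the Kelly poset of order $k$ or has dimension $(\log n)^{O_{t,k}(1)}$.
Kelly posets were known to be unavoidable in posets of large dimension with cover graphs of bounded treewidth~\cite{JMPW24} or with planar diagrams~\cite{PD2}.
The case of planar cover graphs in Theorem~\ref{thm:kelly} is announced in~\cite{PD1}.

The plan of our main proof comes from Micek and Wiechert~\cite{MW17}.
We repeatedly pass to a smaller set of incomparable pairs that is still hard to reverse, record a witness in each round, and finally assemble the witnesses into a clique minor.
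They obtain their witnesses by unfolding the poset, and they need bounded height to measure progress.
Our witness is a point $c$ such that, for each remaining pair $(a,b)$, the upset of $c$ contains $b$ but misses some point above $a$.
Such witnesses produce a minor at any height.
To find them we adapt the sublinear expanders of Koml\'os and Szemer\'edi~\cite{KS94} and the separator argument of Plotkin, Rao and Smith~\cite{PRS94}.

The following would be a natural next step towards the conjecture.

\begin{problem}
Does Theorem~\ref{thm:main} remain true when $n$ is an upper bound on the height of $P$ instead of its number of points?
\end{problem}

Section~\ref{sec:prelim} fixes notation and proves three lemmas.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorem~\ref{thm:kelly} in Section~\ref{sec:kelly}, and Proposition~\ref{prop:subcubic} in Section~\ref{sec:subcubic}.

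\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\ldots,k\}$.
A graph $H$ is a \emph{minor} of a graph $G$ if the vertices of $H$ can be represented by pairwise disjoint non-empty connected sets in $G$ so that adjacent vertices get sets joined by an edge.
Contracting a perfect matching shows that $K_t$ is a minor of $K_{t,t}$.

Let $P$ be a poset.
Its \emph{cover graph} $\cover(P)$ joins $x$ and $y$ whenever $x<y$ and no point lies strictly between them.
A set of points is \emph{connected} if it is connected in $\cover(P)$.
A \emph{directed path} is a path in $\cover(P)$ whose points increase, so $x\leq y$ if and only if there is a directed path from $x$ to $y$.
The words \emph{above} and \emph{below} allow equality.
For $S\subseteq P$, let $\Up(S)$ be the set of points above some point of $S$, and let $\D(S)$ be the set of points below some point of $S$.
We call $S$ an \emph{upset} if $\Up(S)=S$, and a \emph{downset} if $\D(S)=S$.
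We often use that a directed path ending outside an upset avoids that upset entirely.

Let $\Inc(P)$ be the set of ordered pairs of incomparable points.
We write such a pair as $p=(a_p,b_p)$, and for $I\subseteq\Inc(P)$ we put
\[
A(I)=\{a_p\mid p\in I\}\quad\text{and}\quad B(I)=\{b_p\mid p\in I\}.
\]
The set $I$ is \emph{reversible} if a single linear extension of $P$ places $b_p$ before $a_p$ for all $p\in I$.
Thus $\dim(P)$ is the least positive number of reversible sets covering $\Inc(P)$.
We say that there is an \emph{arc} from $p$ to $q$ if $a_p\leq b_q$.
Directed cycles of arcs are usually called alternating cycles, and the following criterion is due to Trotter and Moore~\cite{TM77}.

\begin{obs}\label{obs:cycles}
A set $I\subseteq\Inc(P)$ is reversible if and only if its arcs form no directed cycle.
\end{obs}

Let $\alpha(I)$ be the largest size of a reversible subset of $I$.
We measure how hard it is to reverse $I$ by
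\[
\rho(I)=\max\bigl\{|J|/\alpha(J)\bigm|\emptyset\neq J\subseteq I\bigr\},\qquad \rho(\emptyset)=0.
\]
Let $\sigma(I)$ be the largest $k$ for which there are $a_1,\ldots,a_k\in A(I)$ and $b_1,\ldots,b_k\in B(I)$ such that $a_i\leq b_j$ if and only if $i\neq j$.
Note that $\sigma(I)=0$ only when $I=\emptyset$.
For points $x,y$, define
\[
I[x,y]=\{p\in I\mid x\leq b_p\text{ and }a_p\leq y\}.
\]
The next facts are standard. Item~\ref{it:box} is the usual way to induct on standard examples, see for instance~\cite{HMT26}.

\begin{obs}\label{obs:basic}
Let $P$ be a poset on $n$ points and let $I\subseteq\Inc(P)$.
\begin{enumerate}
\item\label{it:greedy} $\dim(P)\leq 1+\rho(\Inc(P))\ln(n^2)$.
\item\label{it:sigma} If $d\geq3$ and $P$ does not contain $S_d$, then $\sigma(I)<d$.
\item\label{it:box} If $x\in A(I)$, $y\in B(I)$ and $x\not\leq y$, then $\sigma(I[x,y])<\sigma(I)$.
\end{enumerate}
\end{obs}
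\begin{proof}
For~\ref{it:greedy}, repeatedly remove a largest reversible set.
There are fewer than $n^2$ pairs, and each step removes at least a $1/\rho(\Inc(P))$ fraction of those remaining.

For~\ref{it:sigma}, take $a_1,\ldots,a_d,b_1,\ldots,b_d$ as in the definition of $\sigma$.
For $i\neq j$, each of $a_i\leq a_j$ and $b_j\leq b_i$ would give $a_i\leq b_i$.
For any $i,j$, the relation $b_j\leq a_i$ would give $a_l\leq b_l$ for $l\notin\{i,j\}$.
So these points induce $S_d$.

For~\ref{it:box}, append $x$ and $y$ to the two sequences witnessing $\sigma(I[x,y])$.
\end{proof}

We use Tur\'an's theorem in the following form.

\begin{obs}\label{obs:turan}
Suppose that each element $p$ of a finite set $V$ is assigned a set $F(p)$ with $p\in F(p)$ and $|F(p)|\leq m$.
Then there is $V'\subseteq V$ of size at least $|V|/(2m)$ such that $q\notin F(p)$ for all distinct $p,q\in V'$.
\end{obs}

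Indeed, the graph of conflicts has average degree at most $2m-2$.

Our first lemma gives a balanced cut in a weighted poset in which every point has little weight above it.
Its proof follows the ball-growing scheme of Plotkin, Rao and Smith~\cite{PRS94}, with upsets in the role of vertices.
For an upset $R$ of a poset $Q$, let
\[
\partial R=R\cap\Up(Q-R).
\]

\begin{lemma}\label{lem:separator}
Let $t\geq3$, and let $Q$ be a poset whose cover graph has no $K_t$ minor.
Let $w$ assign non-negative integer weights of total $N\geq1$ to the points of $Q$.
Let $0<\epsilon<1$ and $K=2\epsilon^{-1}\ln N+6$, and suppose that $w(\Up(x))\leq\epsilon N/(t^2K)$ for every $x\in Q$.
Then $Q$ has an upset $R$ with
\[
N/4<w(R)\leq 3N/4\quad\text{and}\quad w(\partial R)\leq2\epsilon N.
\]
\end{lemma}
\begin{proof}
A \emph{configuration} is an upset $R$ with a sequence $X_1,\ldots,X_k$ of subsets of $R$ such that
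\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{c:a} for each $i$ we have $w(X_i)\leq\epsilon N/t$ and $X_i=\Up(Z_i)$, where $Z_i$ is a non-empty connected set disjoint from $X_1\cup\cdots\cup X_{i-1}$,
\item\label{c:b} for all $i<j$, some point of $X_i\cap X_j$ lies in no $X_l$ with $l<j$ and $l\neq i$,
\item\label{c:c} $w\bigl(\partial R-(X_1\cup\cdots\cup X_k)\bigr)\leq\epsilon\, w(R)$.
\end{enumerate}

\begin{claim}
Every configuration has $k<t$, and hence $w(\partial R)\leq2\epsilon N$.
\end{claim}
\begin{proof}
The sets $V_i=X_i-(X_1\cup\cdots\cup X_{i-1})$ are pairwise disjoint.
Each $V_i$ is connected, because it contains $Z_i$ and every directed path from $Z_i$ to a point of $V_i$.
For $i<j$, take a directed path from $Z_j$ to the point given by~\ref{c:b}.
It lies in $X_j$ and avoids every $X_l$ with $l<j$ and $l\neq i$.
So it lies in $V_j\cup V_i$, starts in $V_j$ and ends in $V_i$.
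Thus $V_1,\ldots,V_k$ form a $K_k$ minor, and $k<t$.
The bound on $w(\partial R)$ now follows from~\ref{c:a} and~\ref{c:c}.
\end{proof}

The empty upset with the empty sequence is a configuration.
Among all configurations with $w(R)\leq N/4$, choose one with $|R|$ maximum and, subject to that, with $k$ minimum.
It suffices to find a configuration whose upset $R'$ properly contains $R$ and satisfies $w(R'-R)\leq N/2$, since then $N/4<w(R')\leq3N/4$.

Let $H=Q-R$, which is a non-empty downset.
For $x\in H$ define
\[
Y_0(x)=\Up(x)\cap H\quad\text{and}\quad Y_i(x)=\Up\bigl(\D(Y_{i-1}(x))\bigr)\cap H\quad\text{for }i\geq1.
\]
Note that $Y_{i-1}(x)\subseteq\D(Y_{i-1}(x))\subseteq Y_i(x)$ and that $R\cup Y_i(x)$ is an upset.

Suppose first that some $x\in H$ and $i\geq1$ satisfy
\begin{equation}\label{eq:thin}
w(Y_i(x))\leq N/2\quad\text{and}\quad w\bigl(Y_i(x)-Y_{i-1}(x)\bigr)\leq\epsilon\, w(Y_i(x)).
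\end{equation}
Put $R'=R\cup Y_i(x)$.
No point of $Y_{i-1}(x)$ is above a point outside $R'$, so $\partial R'\subseteq\partial R\cup(Y_i(x)-Y_{i-1}(x))$.
Hence $R'$ with the old sequence is a configuration as required.

Now suppose that~\eqref{eq:thin} never holds, and let $\ell=\lceil\epsilon^{-1}\ln N\rceil+1$.
Then $w(Y_\ell(x))>N/2$ for every $x\in H$.
Otherwise we would have $w(Y_{i-1}(x))<(1-\epsilon)w(Y_i(x))$ for all $i\in[\ell]$, and therefore
\[
1\leq w(Y_1(x))\leq(1-\epsilon)^{\ell-1}N/2\leq1/2.
\]
So $Y_\ell(x)$ meets $Y_\ell(x')$ for all $x,x'\in H$.
By the definition of these sets, $x$ and $x'$ are the ends of a sequence of at most $2\ell+2\leq K$ points of $H$ in which consecutive points have a common upper bound in $H$.

Deleting a set from the sequence $X_1,\ldots,X_k$ preserves~\ref{c:a} and~\ref{c:b}, so by the minimality of $k$ it violates~\ref{c:c}.
Thus for each $i\in[k]$ there is a point $z_i\in\partial R\cap X_i$ lying in no other $X_l$.
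Choose $x_i\in H$ below $z_i$, and choose any $x_0\in H$.
Join $x_0$ to each of $x_1,\ldots,x_k$ by a sequence as above, and let $T$ consist of $x_0$ and all points of these sequences.
Then $|T|\leq tK$.
Each set $\Up(x)\cap H$ with $x\in H$ is connected, as $H$ is a downset.
It follows that $Z_{k+1}=\Up(T)\cap H$ is connected.

Let $X_{k+1}=\Up(Z_{k+1})=\Up(T)$ and $R'=R\cup X_{k+1}$.
We have $w(X_{k+1})\leq\epsilon N/t\leq N/2$, and~\ref{c:a} holds for the extended sequence.
The points $z_i$ give~\ref{c:b} for $j=k+1$.
Finally, \ref{c:c} holds because $\partial R'\subseteq\partial R\cup X_{k+1}$.
Again we have a configuration as required.
\end{proof}

The next lemma is the key step, and it is applied once in each round of the main proof.
Its first move, a passage to an expanding subset, is modelled on~\cite{KS94}.

\begin{lemma}\label{lem:key}
Let $t\geq3$, and let $P$ be a poset on $n\geq4$ points whose cover graph has no $K_t$ minor.
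Put $L=2\log n$ and $\lambda=10^6t^2L^4$.
Let $I\subseteq\Inc(P)$ satisfy $\sigma(I)\leq L$ and $\rho(I)\geq\lambda$.
Then there are $J\subseteq I$ and $c\in A(I)$ such that
\begin{enumerate}
\item\label{k:rho} $\rho(J)\geq\rho(I)/\lambda$,
\item\label{k:below} $c\leq b_p$ for every $p\in J$,
\item\label{k:exit} for every $p\in J$ there is $y\in B(I)$ with $a_p\leq y$ and $c\not\leq y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I_0$ be a non-empty subset of $I$ maximizing
\[
\kappa=\frac{|I_0|}{\alpha(I_0)\,(L+\log|I_0|)}.
\]
Put $N=|I_0|$, $\epsilon=1/(100L)$ and $\delta=\epsilon^2/(6t^2L)$.
For every non-empty subset of $I$, the bracket in the denominator lies between $L$ and $2L$.
Therefore
\begin{equation}\label{eq:alpha}
\alpha(I_0)\leq 2N/\rho(I)\leq\epsilon N.
\end{equation}
In particular, a subset of $I_0$ spanning no arc has at most $\epsilon N$ elements.

\begin{claim}
If $J_1,J_2\subseteq I_0$ are disjoint and there is no arc from $J_1$ to $J_2$, then
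\begin{equation}\label{eq:expand}
N-|J_1|-|J_2|\geq\frac{\min\{|J_1|,|J_2|\}}{2L}.
\end{equation}
\end{claim}
\begin{proof}
Let $m\leq m'$ be the sizes of the two sets. We may assume $m\geq1$.
Put $\Lambda=L+\log N$, and note that $L+\log m\leq\Lambda-1$.
By Observation~\ref{obs:cycles} and the choice of $I_0$,
\[
\frac{N}{\kappa\Lambda}=\alpha(I_0)\geq\alpha(J_1)+\alpha(J_2)\geq\frac{m}{\kappa(\Lambda-1)}+\frac{m'}{\kappa\Lambda}.
\]
This gives $N-m-m'\geq m/(\Lambda-1)\geq m/(2L)$.
\end{proof}

For $x\in P$, let $W(x)$ be the number of pairs $p\in I_0$ with $x\leq b_p$.

\begin{claim}
There is $c\in A(I_0)$ with $\delta N<W(c)\leq(1-\delta)N$.
\end{claim}
\begin{proof}
Suppose not, and let $Q=\{x\in P\mid W(x)\leq\delta N\}$.
This is an upset of $P$, so $\cover(Q)$ is a subgraph of $\cover(P)$.
We first show that almost all pairs of $I_0$ lie in $Q$.

Let $V=\{p\in I_0\mid a_p\notin Q\}$.
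For $p\in V$ we have $W(a_p)>(1-\delta)N$.
So the set $F(p)=\{q\in I_0\mid a_p\not\leq b_q\}$, which contains $p$, has size at most $\delta N$.
Observation~\ref{obs:turan} gives $\sigma(I)\geq|V|/(2\delta N)$, and thus $|V|\leq2L\delta N\leq\epsilon N$.
The pairs $p\in I_0$ with $a_p\in Q$ and $b_p\notin Q$ span no arc, so there are at most $\epsilon N$ of them.
Hence the set $I'$ of pairs in $I_0$ with both points in $Q$ has size $N'\geq(1-2\epsilon)N$.

Give each $x\in Q$ the weight $w(x)=|\{p\in I'\mid b_p=x\}|$.
Since $K=2\epsilon^{-1}\ln N'+6\leq3L/\epsilon$, every $x\in Q$ satisfies
\[
w(\Up(x))\leq\delta N\leq2\delta N'\leq\epsilon N'/(t^2K).
\]
Let $R$ be the upset of $Q$ provided by Lemma~\ref{lem:separator}.
Let $J_1$ consist of the pairs of $I'$ with both points in $R$, and $J_2$ of those with both points in $Q-R$.
There is no arc from $J_1$ to $J_2$.
Every other pair $p\in I'$ is of one of three kinds:
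\begin{itemize}[noitemsep,topsep=2pt]
\item $a_p\in R$ and $b_p\notin R$,
\item $a_p\notin R$ and $b_p\in R-\partial R$,
\item $a_p\notin R$ and $b_p\in\partial R$.
\end{itemize}
Each of the first two kinds spans no arc, and so has at most $\epsilon N$ pairs.
The third kind has at most $w(\partial R)\leq2\epsilon N$ pairs.
Altogether,
\[
N-|J_1|-|J_2|\leq6\epsilon N<N/(10L).
\]
On the other hand, $R$ and $Q-R$ both have weight at least $N'/4$, so $J_1$ and $J_2$ both have size at least $N'/4-3\epsilon N\geq N/5$.
This contradicts~\eqref{eq:expand}.
\end{proof}

Fix such a point $c$.
Let $J$ be the set of all $p\in I_0$ for which $c\leq b_p$ and some $y\in B(I)$ satisfies $a_p\leq y$ and $c\not\leq y$.
Then~\ref{k:below} and~\ref{k:exit} hold.
Partition $I_0-J$ into
\[
J_1=\{p\in I_0-J\mid c\leq b_p\}\quad\text{and}\quad J_2=\{p\in I_0\mid c\not\leq b_p\}.
\]
An arc from $p\in J_1$ to $q\in J_2$ would put $p$ into $J$, with $y=b_q$.
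So there is no such arc.
If $|J|<\delta N/2$, then $J_1$ and $J_2$ both have size at least $\delta N/2$, and~\eqref{eq:expand} gives $|J|\geq\delta N/(4L)$.
Thus $|J|\geq\delta N/(4L)$ in any case.
By~\eqref{eq:alpha},
\[
\rho(J)\geq\frac{|J|}{\alpha(I_0)}\geq\frac{\delta}{8L}\,\rho(I)=\frac{\rho(I)}{480000\,t^2L^4},
\]
which proves~\ref{k:rho}.
\end{proof}

The last lemma finds a chain that carries many prescribed comparabilities.
An \emph{$M$-ladder} in $P$ consists of points $x_i$ and $y_{j,u}$ for $i,j,u\in[M]$, not necessarily distinct, such that $x_i\leq y_{j,u}$ whenever $i<j$.

\begin{lemma}\label{lem:ladder}
For all $t\geq3$ and $k\geq1$ there is $M=M(t,k)$ with the following property.
For every $M$-ladder in a poset whose cover graph has no $K_t$ minor, there are indices $i_0<\cdots<i_k$ in $[M]$, a set $T\subseteq[M]$ of size $k$, and points $z_1\leq\cdots\leq z_k$ such that
\[
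x_{i_{j-1}}\leq z_j\leq y_{i_j,u}\qquad\text{for all }j\in[k]\text{ and }u\in T.
\]
\end{lemma}
\begin{proof}
All points below are taken in a poset whose cover graph has no $K_t$ minor, and all constants may depend on $t$.
We begin with a sampling argument in the style of Clarkson and Shor~\cite{CS89}.

\begin{claim}
For every $m$ there is $N$ such that the following holds.
If $x_i\leq y_{j,u}$ for all $i,j,u\in[N]$, then there are a point $z$ and $m$-element sets $E_1,E_2,F\subseteq[N]$ with $x_i\leq z\leq y_{j,u}$ for all $i\in E_1$, $j\in E_2$ and $u\in F$.
\end{claim}
\begin{proof}
Let $q=2^{t+3}m$.
By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}, we can choose $N\geq q$ so that every subset of $[N]^2$ of size at least $N^2/(2q)$ contains the product of two $m$-element sets.
Suppose that the conclusion fails.
Call a point \emph{high} if it is above $x_i$ for at least $m$ indices $i\in[q]$, and \emph{low} otherwise.
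The high points form an upset containing every $y_{j,u}$.
By our assumption, a high point is below $y_{j,u}$ for fewer than $N^2/(2q)$ pairs $(j,u)$.
In particular, each $x_i$ is low.

Order $[q]$ uniformly at random.
For $i\in[q]$, let $X_i$ be the set of low points $z$ such that $i$ is the first index in this order with $x_i\leq z$.
Independently, draw $q$ independent uniform pairs $(j,u)\in[N]^2$, and let $y^1,\ldots,y^q$ be the corresponding points.
For $s\in[q]$, let $Y_s$ be the set of high points $z$ such that $s$ is the least index with $z\leq y^s$.
These $2q$ sets are pairwise disjoint.
A directed path from $x_i$ to a point of $X_i$ stays in $X_i$, and a directed path from a point of $Y_s$ to $y^s$ stays in $Y_s$.
So the non-empty sets among them are connected.

Fix $i,s\in[q]$ and condition on $y^s$.
On a directed path from $x_i$ to $y^s$, fix an edge $zz'$ with $z$ low and $z'$ high.
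We have $z\in X_i$ with probability at least $1/m$.
Independently, we have $z'\in Y_s$ with probability at least $1-q/(2q)=1/2$.
So for some outcome at least $q^2/(2m)$ of the pairs $(X_i,Y_s)$ are joined by an edge.
This yields a minor of the cover graph with at most $2q$ vertices and at least $2^{t+2}q$ edges.
But by Mader's theorem~\cite{Mad67}, a graph with $v$ vertices and no $K_t$ minor has at most $2^tv$ edges, a contradiction.
\end{proof}

\begin{claim}
For every $m$ there is $M'$ such that for every $M'$-ladder there are $m$-element sets $S,T\subseteq[M']$ and points $z_j$, $j\in S$, with
\[
x_i\leq z_j\ \text{ for }i<j,\qquad z_j\leq y_{l,u}\ \text{ for }j\leq l\qquad(i,j,l\in S,\ u\in T).
\]
\end{claim}
\begin{proof}
Consider pairs $(E,F)$ of subsets of $[M']$ with $|E|=2m$ and $|F|=m$.
Call $(E,F)$ \emph{good} if some point is above $x_i$ for the $m$ smallest $i\in E$, and below $y_{j,u}$ for the $m$ largest $j\in E$ and all $u\in F$.
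Let $N$ be as in the previous claim.
For $M'$ large enough, the product Ramsey theorem~\cite{GRS90} gives $S',T'\subseteq[M']$ of size $\max\{2N,3m\}$ such that either all or none of the pairs with $E\subseteq S'$ and $F\subseteq T'$ are good.
Apply the previous claim with $i$ ranging over the $N$ smallest elements of $S'$, $j$ over the $N$ largest, and $u$ over $N$ elements of $T'$.
This produces a good pair, so all these pairs are good.

Let $T$ consist of any $m$ elements of $T'$, and let $S$ consist of the elements of $S'$ in positions $m+1,\ldots,2m$.
For $j\in S$, let $E$ be the set of $2m$ consecutive elements of $S'$ in which $j$ has position $m+1$, and let $z_j$ witness that $(E,T)$ is good.
These points are as required.
\end{proof}

In this claim, the points $x_i$ and $z_j$ with $i,j\in S$ form an $m$-ladder in which the second index plays no role.
So for $M$ large enough we can apply the claim $k$ times, each time to the ladder just obtained.
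We get a set $S=\{i_0<\cdots<i_k\}$, a $k$-element set $T$ from the first application, and points $z^s_j$ for $s\in[k]$ and $j\in S$.
For $i,j,l\in S$ and $u\in T$ they satisfy
\[
x_i\leq z^s_j\ \text{ if }i<j,\qquad z^{s+1}_j\leq z^s_l\ \text{ if }j\leq l\text{ and }s<k,\qquad z^1_j\leq y_{j,u}.
\]
The points $z_j=z^{k+1-j}_{i_j}$, $j\in[k]$, have the properties stated in the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We bound $\rho(I)$ by induction on $\sigma(I)$.
Assuming that $\rho(I)$ is too large, we proceed in two phases.
In Phase~1 we apply Lemma~\ref{lem:key} a bounded number of times.
Each round gives a point $c_i$ and, for every surviving pair $p$, an \emph{exit}: a point above $a_p$ but not above $c_i$.
By induction, an exit is above $a_q$ for only a small proportion of the pairs $q$.
In Phase~2 this lets us select many pairs, none of which reaches an exit of another.
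These pairs form one side of a $K_{t,t}$ minor, and Lemma~\ref{lem:ladder} supplies the other side.

Let $P$ be as in the theorem.
If $d\geq\log n$, then $\dim(P)\leq n\leq(\log n)^d$, so assume $d<\log n$.
Let $L$ and $\lambda$ be as in Lemma~\ref{lem:key}, let $M=M(t,t)$ be as in Lemma~\ref{lem:ladder}, and put
\[
\mu=2M^2\lambda^M.
\]
We will prove that every $I\subseteq\Inc(P)$ satisfies
\begin{equation}\label{eq:goal}
\rho(I)\leq\mu^{\sigma(I)}.
\end{equation}
By Observation~\ref{obs:basic}, this gives $\dim(P)\leq1+L\mu^{d-1}\leq\mu^d$.
Since $M$ depends only on $t$ and $\log n\geq2$, we have $\mu\leq(\log n)^C$ for some $C=C(t)$, and the theorem follows.

Inequality~\eqref{eq:goal} holds when $\sigma(I)=0$.
So let $\sigma(I)\geq1$, put $\beta=\mu^{\sigma(I)-1}$, and suppose for a contradiction that $\rho(I)>\mu\beta$.
By Observation~\ref{obs:basic}\ref{it:box} and the induction hypothesis,
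\begin{equation}\label{eq:box}
\rho(I[x,y])\leq\beta\qquad\text{for all }x\in A(I)\text{ and }y\in B(I)\text{ with }x\not\leq y.
\end{equation}

\subsection*{Phase 1: Collecting exits}
Put $I_0=I$.
For $i=1,\ldots,M$, apply Lemma~\ref{lem:key} to $I_{i-1}$ to obtain a set $I_i\subseteq I_{i-1}$ and a point $c_i\in A(I_{i-1})$.
The lemma applies each time, because $\sigma(I_{i-1})<d\leq L$ and $\rho(I_{i-1})\geq\rho(I)/\lambda^{i-1}\geq\lambda$.
At the end we have
\[
\rho(I_M)>2M^2\beta.
\]
For every $p\in I_M$ and $j\in[M]$, item~\ref{k:exit} of the lemma gives an exit $y_j(p)\in B(I_{j-1})$.
For $i<j$ we have $B(I_{j-1})\subseteq B(I_i)$, so $c_i$ is below this exit by item~\ref{k:below}.
In summary,
\begin{equation}\label{eq:exits}
a_p\leq y_j(p),\qquad c_j\not\leq y_j(p),\qquad c_i\leq y_j(p)\ \text{ for all }i<j.
\end{equation}

\subsection*{Phase 2: Selecting pairs with private exits}
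Choose a non-empty $J\subseteq I_M$ with $|J|/\alpha(J)=\rho(I_M)$.
For $p\in J$, let
\[
F(p)=\{q\in J\mid a_q\leq y_j(p)\text{ for some }j\in[M]\}.
\]
Note that $p\in F(p)$.

\begin{claim}
$|F(p)|\leq M\beta\,\alpha(J)$ for every $p\in J$.
\end{claim}
\begin{proof}
All $q\in J$ satisfy $c_j\leq b_q$.
Hence $F(p)$ is the union of the $M$ sets $J\cap I[c_j,y_j(p)]$ with $j\in[M]$.
By~\eqref{eq:box} and~\eqref{eq:exits}, each of them has a reversible subset containing at least a $1/\beta$ fraction of its elements.
So each has size at most $\beta\alpha(J)$.
\end{proof}

Since $|J|/(2M\beta\alpha(J))>M$, Observation~\ref{obs:turan} gives pairs $p_1,\ldots,p_M\in J$ with $p_u\notin F(p_v)$ for $u\neq v$.
Write $a_u=a_{p_u}$ and $y_{j,u}=y_j(p_u)$.
For all $j,u,v\in[M]$ we then have
\begin{equation}\label{eq:private}
a_u\leq y_{j,v}\quad\text{if and only if}\quad u=v.
\end{equation}

\bigskip

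It remains to construct the minor.
By~\eqref{eq:exits}, the points $c_i$ and $y_{j,u}$ form an $M$-ladder.
Lemma~\ref{lem:ladder} gives indices $i_0<\cdots<i_t$, a $t$-element set $T$, and points $z_1\leq\cdots\leq z_t$ such that $c_{i_{j-1}}\leq z_j\leq y_{i_j,u}$ for all $j\in[t]$ and $u\in T$.
Put $e_{j,u}=y_{i_j,u}$.
For $j,l\in[t]$ and $u\in T$ we have
\begin{equation}\label{eq:triangular}
z_j\leq e_{j,u},\qquad\text{and}\qquad z_l\not\leq e_{j,u}\ \text{ if }l>j.
\end{equation}
Indeed, if $l>j$ then $z_l\geq z_{j+1}\geq c_{i_j}$, while $c_{i_j}\not\leq e_{j,u}$ by~\eqref{eq:exits}.

The zeros in~\eqref{eq:private} and~\eqref{eq:triangular} keep the relevant directed paths apart, much as in the proof that balls in minor-free graphs have bounded VC-dimension~\cite{BT15}.
For $u\in T$ and $j\in[t]$, define
\begin{align*}
X_u&=\Up(a_u)\cap\D\bigl(\{e_{l,u}\mid l\in[t]\}\bigr),\\
Z_j&=\Bigl(\Up(z_j)\cap\D\bigl(\{e_{j,v}\mid v\in T\}\bigr)\Bigr)-\Up\bigl(\{a_v\mid v\in T\}\bigr).
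\end{align*}

\begin{claim}
The sets $X_u$ and $Z_j$ form a $K_{t,t}$ minor of $\cover(P)$.
\end{claim}
\begin{proof}
The set $X_u$ contains $a_u$ and every directed path from $a_u$ to a point of $X_u$, so it is connected.
The point $z_j$ is below $e_{j,v}$ for all $v\in T$, so by~\eqref{eq:private} it is above no $a_u$ with $u\in T$.
Hence $z_j\in Z_j$.
Every directed path from $z_j$ to a point of $Z_j$ stays in $Z_j$, so $Z_j$ is connected too.

A common point of $X_u$ and $X_v$ gives $a_u\leq e_{l,v}$ for some $l$, so $u=v$ by~\eqref{eq:private}.
A common point of $Z_j$ and $Z_l$ with $j<l$ would give $z_l\leq e_{j,v}$ for some $v\in T$, contrary to~\eqref{eq:triangular}.
The sets $X_u$ and $Z_j$ are disjoint by definition.

Finally, take a directed path from $z_j$ to $e_{j,u}$.
By~\eqref{eq:private}, none of its points is above $a_v$ for $v\neq u$.
So its points above $a_u$ lie in $X_u$, and its other points lie in $Z_j$.
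It starts in $Z_j$ and ends in $X_u$, and therefore contains an edge between these sets.
\end{proof}

Thus $\cover(P)$ has a $K_t$ minor.
This contradiction proves~\eqref{eq:goal} and Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:kelly}}\label{sec:kelly}

We apply Lemma~\ref{lem:ladder} twice, once for each chain of the Kelly poset.
Let $M=M(t,k+1)$.
By Ramsey's theorem there is $d$ such that, in every $2$-coloring of the $(k+2)$-element subsets of $[d]$, some $M$-element set has all its $(k+2)$-element subsets of one color.

Let $a_1,\ldots,a_d,b_1,\ldots,b_d$ induce $S_d$ in a poset $P$ whose cover graph has no $K_t$ minor.
Any $M$ indices, listed in any order, give an $M$-ladder with $x_i=a_i$ and $y_{j,u}=b_j$.
Call a set $\{i_0<\cdots<i_{k+1}\}\subseteq[d]$ \emph{good} if there are points $u_0\leq\cdots\leq u_k$ with $a_{i_j}\leq u_j\leq b_{i_{j+1}}$ for $0\leq j\leq k$.
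By Lemma~\ref{lem:ladder}, every $M$-element set of indices contains a good set.
So there is an $M$-element set $S$ all of whose $(k+2)$-element subsets are good.

Now apply Lemma~\ref{lem:ladder} to $S$ listed in decreasing order.
The $k+2$ indices it returns form a good set.
Rename them $0,\ldots,k+1$ in increasing order.
We then have points $u_0\leq\cdots\leq u_k$ and $v_k\leq\cdots\leq v_0$ with
\[
a_i\leq u_i\leq b_{i+1}\quad\text{and}\quad a_{i+1}\leq v_i\leq b_i\qquad\text{for }0\leq i\leq k.
\]
So all comparabilities of the Kelly poset of order $k$ hold among the points $a_i,b_i$ with $i\in[k]$ and $u_i,v_i$ with $i\in[k-1]$.

We still have to check that these points are distinct and have no further comparabilities.
For $x\in P$, let $\tau(x)$ be the set of $j\in\{0,\ldots,k+1\}$ with $a_j\leq x$.
Since $a_j\not\leq b_j$ for all $j$, we get
\begin{align*}
\tau(a_i)&=\{i\}, & \tau(b_i)&=\{0,\ldots,k+1\}-\{i\},\\
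\tau(u_i)&=\{0,\ldots,i\}, & \tau(v_i)&=\{i+1,\ldots,k+1\}.
\end{align*}
For the selected points these sets are distinct, and their inclusions are exactly the comparabilities of the Kelly poset.
As $x\leq y$ implies $\tau(x)\subseteq\tau(y)$, the selected points induce the Kelly poset of order $k$.
This proves Theorem~\ref{thm:kelly}.

\section{Proof of Proposition~\ref{prop:subcubic}}\label{sec:subcubic}

For a bipartite graph $H$ with parts $A$ and $B$, let $P_H$ be the poset in which $a<b$ exactly when $a\in A$, $b\in B$ and $ab$ is an edge.
For every large $N$, Hodor, Micek and Trotter~\cite[Section~4.1]{HMT26} construct such a graph $H$ with at most $N$ vertices, at most $N^{4/3}$ edges, no cycle of length $6$, and $\dim(P_H)>N^{1/3}/(8\log N)$.

Replace each $a\in A$ by a chain with least point $a$ and one further point $a_e$ for each edge $e$ at $a$.
Replace each $b\in B$ by a chain with greatest point $b$ and one further point $b_e$ for each edge $e$ at $b$.
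Let $P$ be generated by these chains and the relations $a_e<b_e$ for all edges $e=ab$.
Its cover graph has maximum degree at most $3$.
It has $n\leq3N^{4/3}$ points and contains $P_H$, so $\dim(P)=\Omega(n^{1/4}/\log n)$.

Suppose that $P$ contains $S_3$.
Each minimal point of this copy is below two incomparable points, so it lies in a chain replacing a vertex of $A$.
Dually, each maximal point lies in a chain replacing a vertex of $B$.
Incomparable points lie in different chains.
Thus the six points come from six distinct vertices of $H$, and these vertices form a cycle of length $6$, a contradiction.

\begin{thebibliography}{99}

\bibitem{BHP15}
C.~Bir\'o, P.~Hamburger and A.~P\'or.
Standard examples as subposets of posets.
\emph{Order} 32, 2015.

\bibitem{PD1}
H.~S. Blake, J.~Hodor, P.~Micek, M.~T. Seweryn and W.~T. Trotter.
Planarity and dimension I.
arXiv:2510.18603, 2025.

\bibitem{PD2}
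H.~S. Blake, J.~Hodor, P.~Micek, M.~T. Seweryn and W.~T. Trotter.
Planarity and dimension II.
arXiv:2607.09294, 2026.

\bibitem{BT15}
N.~Bousquet and S.~Thomass\'e.
VC-dimension and Erd\H{o}s--P\'osa property.
\emph{Discrete Math.} 338, 2015.

\bibitem{CS89}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.} 4, 1989.

\bibitem{DM41}
B.~Dushnik and E.~W. Miller.
Partially ordered sets.
\emph{Amer. J. Math.} 63, 1941.

\bibitem{GRS90}
R.~L. Graham, B.~L. Rothschild and J.~H. Spencer.
\emph{Ramsey Theory}, second edition.
Wiley, 1990.

\bibitem{HMT26}
J.~Hodor, P.~Micek and W.~T. Trotter.
On dimension of posets excluding a standard example.
arXiv:2610.24774, 2026.

\bibitem{HSTWW}
D.~M. Howard, N.~Streib, W.~T. Trotter, B.~Walczak and R.~Wang.
Dimension of posets with planar cover graphs excluding two long incomparable chains.
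arXiv:1608.08843.

\bibitem{JMPW24}
G.~Joret, P.~Micek, M.~Pilipczuk and B.~Walczak.
Cliquewidth and dimension.
\emph{Proc. SODA}, 2024. arXiv:2308.11950.

\bibitem{JMW18}
G.~Joret, P.~Micek and V.~Wiechert.
Sparsity and dimension.
\emph{Combinatorica} 38, 2018. arXiv:1507.01120.

\bibitem{Kel81}
D.~Kelly.
On the dimension of partially ordered sets.
\emph{Discrete Math.} 35, 1981.

\bibitem{KS94}
J.~Koml\'os and E.~Szemer\'edi.
Topological cliques in graphs.
\emph{Combin. Probab. Comput.} 3, 1994.

\bibitem{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloq. Math.} 3, 1954.

\bibitem{Mad67}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math. Ann.} 174, 1967.

\bibitem{MW17}
P.~Micek and V.~Wiechert.
Topological minors of cover graphs and dimension.
\emph{J. Graph Theory} 86, 2017. arXiv:1504.07388.

\bibitem{PRS94}
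S.~Plotkin, S.~Rao and W.~D. Smith.
Shallow excluded minors and improved graph decompositions.
\emph{Proc. SODA}, 1994.

\bibitem{ST14}
N.~Streib and W.~T. Trotter.
Dimension and height for posets with planar cover graphs.
\emph{European J. Combin.} 35, 2014.

\bibitem{TM77}
W.~T. Trotter and J.~I. Moore.
The dimension of planar posets.
\emph{J. Combin. Theory Ser. B} 22, 1977.

\bibitem{Wal17}
B.~Walczak.
Minors and dimension.
\emph{J. Combin. Theory Ser. B} 122, 2017. arXiv:1407.4066.

\end{thebibliography}

\end{document}
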